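\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ku}{\kappa[\![u]\!]}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\tf}{\mathrm{tf}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
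\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}

\title{Splitting integral \(p\)-adic Hodge filtrations by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Shizhang Li splits the integral Hodge filtration of a smooth proper
\(p\)-adic formal scheme of dimension \(d\) that lifts to \(\fS/(E^2)\), provided
\((d+1)e<p-1\), where \(e\) is the ramification index.
We give a short proof by putting the differential of the prismatic complex in Smith normal form.
It uses no structure theorem for prismatic cohomology groups,
no degeneration theorem on the generic fiber, and no duality.
One more length count shows that \(d<p-1\) is enough, whatever the ramification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let \(\cX\) be a smooth proper formal scheme over a \(p\)-adic ring of integers \(\OK\).
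When is the Hodge filtration on \(H^*_{\dR}(\cX/\OK)\) a filtration by direct summands?
Li~\cite{Li} found a sufficient condition in the style of Deligne--Illusie~\cite{DI}.
He also showed that under this condition the Hodge numbers of the generic fiber \(X\) equal
certain invariants \(\mathfrak{h}^{i,j}\) of the special fiber \(\cX_0\), its virtual Hodge numbers.
The purpose of this paper is to give a simpler proof of his theorem, in the following stronger form.
The terms in the conclusion are recalled in Definitions~\ref{def split} and~\ref{def virtual}.

\begin{theorem}[Main Theorem]
\label{main}
Let \(\cX\) be a smooth proper formal scheme of relative dimension \(d\) over \(\OK\),
and let \((\fS,(E))\) be a Breuil--Kisin prism for \(\OK\). Suppose that
\begin{enumerate}
\item \(\cX\) lifts to \(\fS/(E^2)\); and
\item \(d<p-1\).
\end{enumerate}
Then \(\cX\) has split degenerate Hodge--de Rham spectral sequence, and
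\[
\mathfrak{h}^{i,j}(\cX_0)=h^{i,j}(X)\quad\text{for all } i,j.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{Li}, which assumes \((d+1)e<p-1\) in place of (2),
with \(e\) the ramification index of \(\OK\). Li left open whether that bound is needed.
The case \(e=1\) goes back to Fontaine--Messing~\cite{FM} and Kato~\cite{Kato}.

As in~\cite{Li}, we start from the prismatic cohomology of Bhatt--Scholze~\cite{BS}.
Thanks to the lift, Hodge and de Rham cohomology are two specializations
of one complex of finite free \(\fS\)-modules.
We regard its differential as a single square matrix and run Gaussian elimination.
The Frobenius shows that a power of \(p\) is always available as the next pivot.
The resulting diagonal matrix has integer entries, so its two specializations coincide.
Hence Hodge and de Rham cohomology have the same length modulo every power of a uniformizer,
and this forces the filtration to split.

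The earlier proofs work with one cohomology group at a time.
Li uses Min's structure theorem~\cite{Min} for prismatic cohomology in low degrees,
and a splitting criterion based on polygons of torsion modules.
The criterion needs the degeneration of the Hodge--de Rham and Hodge--Tate spectral sequences
on the generic fiber~\cite{Sch,BMS}.
The high degrees are then reached by Poincar\'e and Serre duality.
Li and Liu~\cite{LL22} reproved and sharpened Min's theorem by using the Frobenius to bound \(u\)-torsion.
Again transferring the splitting from Hodge--Tate to de Rham cohomology degree by degree,
they obtained the equality of Hodge numbers for \(e(i+j)\leq p-1\) in any dimension
\cite[Theorem 4.17]{LL22}; we do not recover such statements for large \(d\).
In our proof, the structure theorem, the polygons, the two rational degeneration theorems
and the two dualities are all replaced by Lemma~\ref{splitting} and Proposition~\ref{smith},
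which are proved from scratch by linear algebra.

Several ideas are borrowed.
The decomposition \eqref{decomposition} is Li's adaptation of an argument in~\cite{DI},
and Lemma~\ref{numbers} is his observation; we include both proofs.
The estimate in Step~2 of Proposition~\ref{smith} is the familiar bound on \(u\)-torsion
that Li and Liu apply to cohomology groups in~\cite{LL20,LL22}.
Step~3 is akin to the length count by which Deligne and Illusie
prove local freeness of Hodge cohomology \cite[\S 4.1]{DI}.
To our knowledge, the elimination argument on the whole differential
and the removal of \(e\) from the hypothesis are new.

\section{Preliminaries on lengths and matrices}

This section contains no geometry.

\begin{notation}
\label{notation}
Let \(\kappa\) be a perfect field of characteristic \(p\) and put \(W=W(\kappa)\).
Let \(K\) be a totally ramified extension of \(W[1/p]\) of degree \(e\),
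let \(\pi\) be a uniformizer, and let \(E\in W[u]\) be its minimal polynomial.
Put \(\fS=W[\![u]\!]\).
Let \(\phi\colon\fS\to\fS\) extend the Frobenius of \(W\) by \(u\mapsto u^p\),
and let \(\theta\colon\fS\to\OK\) be the \(W\)-algebra map \(u\mapsto\pi\).
Since \(E\equiv u^e \bmod p\), the map \(\theta\) identifies \(\ku/u^e\) with \(\OK/p\).

For a perfect \(\OK\)-complex \(L\) and \(m\geq1\), write
\(L/\pi^m=L\otimes^{\mathbb{L}}_{\OK}\OK/\pi^m\) and
\[
\ell_m(L)\coloneqq\sum_n\length H^n(L/\pi^m).
\]
\end{notation}

Let \(C\) be an \(\OK\)-complex with a finite decreasing filtration whose graded pieces are perfect,
and put \(\Gr C=\bigoplus_i\Gr^iC\).

\begin{definition}[{\cite[Definition 2.3]{Li}}]
\label{def split}
The spectral sequence of \(C\) is \emph{split degenerate} if every map
\(H^n(\Fil^iC)\to H^n(C)\) is a split injection.
\end{definition}

\begin{lemma}
\label{splitting}
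We have \(\ell_m(C)\leq\ell_m(\Gr C)\) for all \(m\).
If equality holds for all \(m\), then the spectral sequence of \(C\) is split degenerate.
\end{lemma}

\begin{proof}
Long exact sequences give
\[
\ell_m(C)\leq\ell_m(\Fil^iC)+\ell_m(C/\Fil^iC)\leq\ell_m(\Gr C).
\]
If the first inequality is an equality, the connecting maps vanish,
so \(H^n((\Fil^iC)/\pi^m)\) injects into \(H^n(C/\pi^m)\).
Put \(U=H^n(\Fil^iC)\) and \(V=H^n(C)\).
As \(H^n(L)/\pi^m\) is naturally a submodule of \(H^n(L/\pi^m)\),
the map \(U/\pi^m\to V/\pi^m\) is injective for all \(m\).
Thus \(U\to V\) has kernel in \(\bigcap_m\pi^mU=0\), and \(U\cap\pi^mV=\pi^mU\).

We finish with the classical argument that a pure submodule splits.
Write \(V/U\) as a direct sum of cyclic modules, and lift their generators to \(V\).
If \(v\) lifts a generator with annihilator \((\pi^m)\), then \(\pi^mv=\pi^mv'\) for some \(v'\in U\),
and we replace \(v\) by \(v-v'\). These lifts define a section of \(V\to V/U\).
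\end{proof}

Now let \(M\) be a bounded complex of finite free \(\fS\)-modules.
Choose a basis of \(\bigoplus_nM^n\cong\fS^r\), so that the differential becomes
an \(r\times r\) matrix \(D\) with \(D^2=0\). The \(\OK\)-complexes
\[
M_{\HT}\coloneqq\theta^*M\qquad\text{and}\qquad M_{\dR}\coloneqq\theta^*\phi^*M
\]
have differentials \(\theta(D)\) and \(\theta\phi(D)\).
If \(L\) is either of them and \(\partial\) is its differential, then
\begin{equation}
\label{length formula}
\ell_m(L)=rm-2\length\im(\partial\bmod\pi^m).
\end{equation}
Write \(A\sim A'\) if \(A'=PAQ\) for invertible matrices \(P\) and \(Q\).
The right side of \eqref{length formula} depends on \(\partial\) only up to \(\sim\).
So we may perform arbitrary row and column operations on \(D\), ignoring the grading.

\begin{proposition}
\label{smith}
Let \(0\leq d<p-1\) be an integer. Suppose that
\begin{enumerate}
\item[(a)] multiplication by \(E^d\) on \(\phi^*M\) factors through \(M\) up to homotopy; and
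\item[(b)] \(\ell_m(M_{\dR})\leq\ell_m(M_{\HT})\) for all \(m\).
\end{enumerate}
Then \(D\sim\diag(p^{n_1},\dots,p^{n_t},0,\dots,0)\) for some integers \(n_i\geq0\).
Consequently \(\ell_m(M_{\dR})=\ell_m(M_{\HT})\) for all \(m\).
\end{proposition}

\begin{proof}
The last assertion follows from the first and \eqref{length formula},
because \(\theta\) and \(\theta\phi\) agree on integer matrices.

\emph{Step 1: elimination.}
Choose \(t\geq0\) maximal such that
\[
D\sim\diag(p^{n_1},\dots,p^{n_t})\oplus A
\]
with \(A\) divisible by every \(p^{n_i}\). We must show that \(A=0\).
Suppose not, and write \(A=p^nB\) with \(\overline{B}\coloneqq B\bmod p\) nonzero.
Then \(n\geq n_i\) for all \(i\).
No entry of \(B\) is a unit: otherwise, clearing its row and column would give
\(A\sim(p^n)\oplus p^nB'\), against the maximality of \(t\).
So over the discrete valuation ring \(\ku\) we have
\begin{equation}
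\label{divisors}
\begin{aligned}
\overline{B}&\sim\diag(u^{a_1},\dots,u^{a_s},0,\dots,0),\\
\phi(\overline{B})&\sim\diag(u^{pa_1},\dots,u^{pa_s},0,\dots,0),
\end{aligned}
\end{equation}
with \(s\geq1\) and all \(a_j\geq1\). Put \(a=\max_ja_j\).

\emph{Step 2: the Frobenius bounds \(a\).}
For an \(\fS\)-module \(N\), let \(T(N)\) be the torsion submodule of the \(\ku\)-module \(p^nN/p^{n+1}N\).
This is an \(\fS\)-linear functor which kills free modules and the modules \(\fS/p^{n_i}\).
For \(N=\coker(p^nB)\) we have \(p^nN/p^{n+1}N\cong\coker\overline{B}\), and likewise for \(\phi(B)\). Therefore
\[
T(\coker D)\cong\bigoplus_j\ku/u^{a_j},\qquad
T(\coker\phi(D))\cong\bigoplus_j\ku/u^{pa_j}.
\]
By (a), there are chain maps \(f\colon\phi^*M\to M\) and \(g\colon M\to\phi^*M\) and a homotopy \(h\) with
\[
E^d-gf=\phi(D)h+h\phi(D).
\]
The maps \(f\) and \(g\) pass to the two cokernels.
On \(\coker\phi(D)\), the term \(\phi(D)h\) induces zero.
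The term \(h\phi(D)\) induces a map that factors through the free module \(\fS^r\), since \(\phi(D)^2=0\).
Hence on \(T(\coker\phi(D))\) we have \(u^{de}=E^d=T(g)T(f)\).
This map factors through \(T(\coker D)\), which is killed by \(u^a\).
So \(u^{de+a}\) kills \(\ku/u^{pa}\), that is,
\begin{equation}
\label{bound}
(p-1)a\leq de.
\end{equation}
If \(de<p-1\), as is the case under Li's hypothesis, this contradicts \(a\geq1\) and we are done.

\emph{Step 3: arbitrary ramification.}
In general, \eqref{bound} and \(d<p-1\) give \(1\leq a_j<e\) for all \(j\).
Take \(m=e(n+1)\), so that \((\pi^m)=(p^{n+1})\), and apply \eqref{length formula}.
The block \(\diag(p^{n_i})\) contributes equally to \(M_{\HT}\) and \(M_{\dR}\).
The image of \(p^n\theta(B)\) modulo \(p^{n+1}\) is isomorphic to the image of \(\overline{B}\)
over \(\OK/p=\ku/u^e\). By \eqref{divisors} its length is \(\sum_j(e-a_j)\).
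For \(p^n\theta\phi(B)\) the corresponding length is \(\sum_j(e-\min(pa_j,e))\). Thus
\[
\ell_m(M_{\dR})-\ell_m(M_{\HT})=2\sum_{j=1}^s\bigl(\min(pa_j,e)-a_j\bigr)>0,
\]
which contradicts (b).
\end{proof}

\section{Consequences for integral Hodge filtrations}

\subsection{Notation and Setup}

We keep Notation~\ref{notation}.
Let \(\cX\) be a smooth proper \(p\)-adic formal scheme over \(\OK\) of relative dimension \(d\),
with special fiber \(\cX_0\) and rigid generic fiber \(X\).
Write \(\Omega^i=\Omega^i_{\cX/\OK}\) and
\[
h^{i,j}(X)=\dim_KH^j(X,\Omega^i_X)=\operatorname{rank}_{\OK}H^j(\cX,\Omega^i).
\]
From now on \(C=\RG_{\dR}(\cX/\OK)\), with its Hodge filtration \(\Fil^iC=\RG(\cX,\Omega^{\geq i})\).
Its spectral sequence is the Hodge--de Rham spectral sequence, and
\(\Gr C=\bigoplus_i\RG(\cX,\Omega^i)[-i]\).

\subsection{Virtual Hodge Numbers}

Both \(C_W\coloneqq\RG_{\crys}(\cX_0/W)\) and \(C_{\OK}\coloneqq C\) reduce to \(\RG_{\dR}(\cX_0/\kappa)\).
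For \(R\in\{W,\OK\}\), let
\[
Y^n_R\subset Z^n_R\subset H^n_{\dR}(\cX_0/\kappa)
\]
be the images of \(H^n(C_R)_{\mathrm{tor}}\) and of \(H^n(C_R)\).
Since \(H^n(C_R)\otimes_R\kappa\) injects into \(H^n_{\dR}(\cX_0/\kappa)\), we have
\(Z^n_R/Y^n_R=H^n(C_R)_{\tf}\otimes_R\kappa\), where \(\tf\) denotes the torsion-free quotient.
We filter \(Z^n_R/Y^n_R\) by the images of \(Z^n_R\cap\Fil^iH^n_{\dR}(\cX_0/\kappa)\).

\begin{definition}[{\cite[Definition 3.1]{Li}}]
\label{def virtual}
The \emph{virtual Hodge numbers} of \(\cX_0\) are
\[
\mathfrak{h}^{i,j}(\cX_0)\coloneqq\dim_\kappa\Gr^i(Z^{i+j}_W/Y^{i+j}_W).
\]
\end{definition}

To compute these numbers from \(\cX\), we need
\begin{equation}
\label{same}
Z^n_W=Z^n_{\OK}\quad\text{and}\quad Y^n_W=Y^n_{\OK}\qquad\text{for all }n.
\end{equation}
This is automatic when \(e<p-1\), and so under Li's hypothesis.
Indeed, \((\pi)\) then has divided powers, and crystalline base change
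\cite[Corollary 7.3 and Theorem 7.8]{BO} gives \(C_W\otimes_W\OK\cong C\),
compatibly with reduction to \(\kappa\).
For larger \(e\) we check \eqref{same} in the proof of Theorem~\ref{main}.

\begin{lemma}
\label{numbers}
If the spectral sequence of \(C\) is split degenerate and \eqref{same} holds,
then \(\mathfrak{h}^{i,j}(\cX_0)=h^{i,j}(X)\) for all \(i,j\).
\end{lemma}

\begin{proof}
Suppose that \(x\in H^n((\Fil^iC)/\pi)\) maps into \(Z^n_{\OK}\).
Its Bockstein in \(H^{n+1}(\Fil^iC)\) vanishes in \(H^{n+1}(C)\), so it is zero,
and \(x\) lifts to \(H^n(\Fil^iC)\).
Hence \(\Fil^i(Z^n_{\OK}/Y^n_{\OK})\) is the image of \(H^n(\Fil^iC)\) in \(H^n(C)_{\tf}/\pi\).
As \(H^n(\Fil^iC)\) is a direct summand of \(H^n(C)\), its rank equals the dimension of this image.
Now take ranks in the exact sequence
\[
0\to H^n(\Fil^{i+1}C)\to H^n(\Fil^iC)\to H^{n-i}(\cX,\Omega^i)\to0.\qedhere
\]
\end{proof}

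\subsection{Main Theorem}

Let \(\Prism\in D(\cX_{\text{\'et}},\fS)\) be the prismatic complex of \(\cX\) over \((\fS,(E))\).
Its reduction \(\overline{\Prism}=\Prism\otimes^{\mathbb{L}}_{\fS,\theta}\OK\)
is a commutative algebra in \(D(\cX_{\text{\'et}},\mathcal{O}_{\cX})\).
We trivialize Breuil--Kisin twists by means of \(E\).
We use the following basic properties, which hold for all \(d\) and \(e\).

\begin{theorem}[Bhatt--Scholze]
\label{prisms}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorems 1.8 and 4.11]{BS})}
There is an isomorphism of graded \(\mathcal{O}_{\cX}\)-algebras
\(\Omega^*\cong\mathcal{H}^*(\overline{\Prism})\), and \(\RG(\cX,\Prism)\) is a perfect \(\fS\)-complex.
\item \textup{(\cite[Corollary 15.4]{BS})}
There is an isomorphism \(\RG(\cX,\Prism)\otimes^{\mathbb{L}}_{\fS,\theta\phi}\OK\cong C\).
\item \textup{(\cite[Corollary 15.5]{BS})}
For \(i\geq0\), multiplication by \(E^i\) on \(\tau^{\leq i}\phi^*\Prism\) factors through
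the Frobenius map \(\tau^{\leq i}\phi^*\Prism\to\tau^{\leq i}\Prism\).
\item \textup{(\cite[Remark 4.14 and Proposition 4.15]{BS})}
If \(\cX\) lifts to \(\fS/(E^2)\), then the projection
\(\tau^{\leq1}\overline{\Prism}\to\Omega^1[-1]\) has a section in \(D(\cX_{\text{\'et}},\mathcal{O}_{\cX})\).
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Represent \(\RG(\cX,\Prism)\) by a bounded complex \(M\) of finite free \(\fS\)-modules.
We verify the two hypotheses of Proposition~\ref{smith}.

The sections of \(\Prism\) over affines are derived \(E\)-complete.
By Theorem~\ref{prisms}(1) and derived Nakayama, \(\Prism\) therefore lies in degrees \(\leq d\).
As \(\phi\) is finite free, \(\phi^*\) is exact and commutes with \(\RG\).
So Theorem~\ref{prisms}(3) with \(i=d\) shows that \(E^d\) on \(\phi^*M\) factors through \(M\) in \(D(\fS)\).
Both complexes are bounded with free terms, so this is hypothesis (a).

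Let \(\sigma\colon\Omega^1[-1]\to\overline{\Prism}\) be the map given by Theorem~\ref{prisms}(4).
For \(i\leq d<p\), the projection \((\Omega^1)^{\otimes i}\to\Omega^i\) has the section
\[
\omega_1\wedge\dots\wedge\omega_i\longmapsto
\frac{1}{i!}\sum_{w\in S_i}\operatorname{sgn}(w)\,\omega_{w(1)}\otimes\dots\otimes\omega_{w(i)}.
\]
Following it by \(\sigma^{\otimes i}\) and the multiplication of \(\overline{\Prism}\)
gives a map \(\Omega^i[-i]\to\overline{\Prism}\).
This map is an isomorphism on \(\mathcal{H}^i\), because the isomorphism in
Theorem~\ref{prisms}(1) is multiplicative.
Summing over \(i\) and applying \(\RG\), we get
\begin{equation}
\label{decomposition}
M_{\HT}\cong\Gr C.
\end{equation}
Also \(M_{\dR}\cong C\) by Theorem~\ref{prisms}(2).
Hypothesis (b) is therefore the inequality in Lemma~\ref{splitting}.

Proposition~\ref{smith} now gives \(\ell_m(C)=\ell_m(\Gr C)\) for all \(m\),
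so the spectral sequence is split degenerate by Lemma~\ref{splitting}.
If \(e<p-1\), Lemma~\ref{numbers} gives the equality of Hodge numbers.
In particular, the proof of \cite[Theorem 1.1]{Li} is complete.

It remains to check \eqref{same} when \(e\geq p-1\).
Let \(S\) be the \(p\)-completed divided power envelope of \(\theta\colon\fS\to\OK\).
The crystalline comparison gives \(\phi^*M\otimes_{\fS}S\cong\RG_{\crys}(\cX_{\OK/p}/S)\),
see \cite[Theorem 5.2]{BS} and \cite[\S 1]{LL20}.
Apply crystalline base change along the maps \(S\to W\), \(u\mapsto0\), and \(S\to\OK\), \(u\mapsto\pi\),
which induce the same map \(S\to\kappa\).
We obtain \(C_R\cong\phi^*M\otimes_{\fS}R\) for both \(R=W\) and \(R=\OK\),
and the two isomorphisms have the same reduction to \(\kappa\).
By Proposition~\ref{smith},
\[
\phi(D)=P\diag(p^{n_1},\dots,p^{n_t},0,\dots,0)\,Q\qquad\text{with }P,Q\in\mathrm{GL}_r(\fS).
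\]
Over either ring \(R\), the cocycles are thus spanned by the last \(r-t\) columns of \(Q^{-1}\),
and the cocycles with torsion class are spanned by the first \(t\) columns of \(P\).
The reductions of these columns to \(\kappa\) do not depend on \(R\).
This proves \eqref{same}, and Lemma~\ref{numbers} applies again.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Neither hypothesis of Theorem~\ref{main} can simply be dropped.
For the lift, this is shown by the fourfolds with \(e=2\) in \cite[\S 4]{Li}.
For the dimension, Petrov~\cite{Pet} constructs a smooth projective \(W\)-scheme
whose special fiber has a non-degenerate Hodge--de Rham spectral sequence,
whereas split degeneration passes to the special fiber.
\item Li recalls in \cite[\S 4]{Li} his pairs of threefolds over \(\mathbb{Z}_p[\zeta_p]\)
that share a special fiber but whose generic fibers have different Hodge numbers.
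He suspects that they do not lift to \(\fS/(E^2)\).
For \(p\geq5\), Theorem~\ref{main} confirms this for at least one member of each pair.
\end{enumerate}
\end{remark}

\end{document}
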